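\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bld}[1]{\boldsymbol{#1}}
\newcommand{\dX}{\dot{X}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Limit distributions in CAR(2)]{A short proof of the limit theorem for
second-order continuous-time Gaussian autoregression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Lototsky found nine types of long-time behavior for the maximum
likelihood estimator in a second-order linear equation with white-noise
forcing. The purpose of this paper is to derive all nine from two short
arguments and Brownian scaling. The proof rests on It\^o calculus and the
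martingale central limit theorem. It gives the joint limits of the two
estimators, and it corrects one constant and one sign in the original
statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the continuous-time autoregression of order two, or CAR(2),
\begin{equation}
\label{car2}
\ddot X(t)=\theta_1\dX(t)+\theta_2X(t)+\sigma\dot W(t),\quad t>0.
\end{equation}
Here $W$ is a standard Brownian motion, $\sigma>0$, the initial values $X(0)$,
$\dX(0)$ are deterministic, and the real numbers $\theta_1,\theta_2$ are to be
estimated. The equation is understood in the It\^o sense:
\begin{equation}
\label{system}
d\bld X=\Theta\bld X\,dt+\sigma\bld v\,dW,\quad
\bld X=\begin{pmatrix}X\\ \dX\end{pmatrix},\
\Theta=\begin{pmatrix}0&1\\ \theta_2&\theta_1\end{pmatrix},\
\bld v=\begin{pmatrix}0\\ 1\end{pmatrix}.
\end{equation}

The maximum likelihood estimator (MLE) is strongly consistent for all
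parameter values \cite{BL}, and asymptotically normal in the ergodic case
\cite{Arato}. The full list of rates and limit distributions is the main
theorem of Lin and Lototsky \cite[Theorem 3.2]{LL}. Their proof takes the nine
cases in turn, mostly by expanding the determinants in Cramer's rule. It uses
the ergodic theorem, the law of the iterated logarithm, and a special
integration by parts result. It refers to \cite{Arato} for the ergodic case and
to \cite{LL11} for the details of the undamped oscillator.

The proof given here needs none of these ingredients, and it builds on ideas
that are classical in discrete time. Splitting an autoregression into
asymptotically orthogonal components according to its roots is the method of
Chan and Wei \cite{CW}; see also Monsour \cite{Mon} and, in continuous time,
\cite{BL}. Normalizing an explosive autoregression by a power of its matrix, and
separating the early noise from the late noise, go back to Anderson \cite{And};
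see also \cite{Rao,Jeg,MM}. The first-order components for distinct real roots,
the planar Brownian limit for imaginary roots, and the scaling argument for the
double zero root already appear in \cite{LL,LL11}. The contribution of the
present paper is to arrange these ideas so that two propositions, each covering
four cases, do almost all the work.

Section \ref{S2} describes the approach, and Section \ref{S3} states the
theorem. The two propositions are established in Section \ref{S4}, the nine
cases are read off in Section \ref{S5}, and Section \ref{S6} has closing
comments.

Throughout, $i=\sqrt{-1}$, a bar denotes complex conjugation, and ${}^\top$
denotes transposition. Limits are taken as $T\to\infty$, and $\Rightarrow$ is
convergence in law. The symbols $O_P$ and $o_P$ refer to boundedness and
convergence to zero in probability. The letter $K$ stands for constants that do
not depend on time. The standard normal variables $\xi,\eta,\eta_1,\eta_2$ and
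the standard Brownian motions $w,w_1,w_2$ are all independent.

\section{Summary of the main results}
\label{S2}

Given the observations $\bld X(t)$, $0\le t\le T$, the MLE is
$$
\begin{pmatrix}\widehat\theta_{2,T}\\ \widehat\theta_{1,T}\end{pmatrix}
=\Psi_T^{-1}\int_0^T\bld X\,d\dX,\qquad
\Psi_T=\int_0^T\bld X\bld X^\top dt.
$$
Almost surely $\Psi_T$ is invertible for all $T>0$, since a linear relation
between $X$ and $\dX$ on $[0,T]$ would make $\dX$ differentiable there. Write
$\delta_j=\widehat\theta_{j,T}-\theta_j$ and
$\bld\delta=(\delta_2,\delta_1)^\top$. By \eqref{system}, the error solves the
normal equations
\begin{equation}
\label{normal}
\Psi_T\,\bld\delta=\sigma\int_0^T\bld X\,dW.
\end{equation}

Let $p,q$ be the eigenvalues of $\Theta$, so that $p+q=\theta_1$ and
$pq=-\theta_2$. They are labeled so that $p\ge q$ if they are real, and
$\Im p>0$ otherwise. Exactly one of the following holds.
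\begin{enumerate}
\item {\bf The roots are separated:} $p\ne q$ and $\Re q\le0\le\Re p$. Then
\eqref{normal} decouples into two first-order problems
(Proposition \ref{sep}).
\item {\bf The roots lie in one open half-plane,} left or right:
$\theta_2<0$ and $\theta_1\ne0$. Then $\bld\delta$ has a single matrix
normalization, whether the roots are real, complex, or equal
(Proposition \ref{half}).
\item {\bf Both roots are zero.} Then Brownian scaling applies.
\end{enumerate}
Table \ref{tab} matches these alternatives with the cases of the theorem.

\begin{table}[ht]
\caption{Three arguments for nine cases}
\label{tab}
\begin{tabular}{lll}
Roots & Cases & Argument\\ \hline
Separated & II(a), II(c), II(d), IV(a) & Proposition \ref{sep}\\
In one half-plane & I, II(b), III(a), IV(b) & Proposition \ref{half}\\
Both zero & III(b) & Scaling
\end{tabular}
\end{table}

\section{Asymptotic properties of the MLE}
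\label{S3}

The cases are numbered as in \cite{LL}. Put
$$
\mfz_1=\int_0^1w\,ds,\quad \mfz_2=\int_0^1w^2ds,\quad
\mfz_3=\int_0^1\Big(\int_0^tw\,ds\Big)^2dt,\quad
\mfd=\frac{w^2(1)-1}{2\mfz_2},
$$
and, for real $q>0$, put $c=\sqrt{2q}\,\big(\dX(0)-pX(0)\big)/\sigma$.

\begin{theorem}[Rates and limit distributions]
\label{main}
${}$

{\sc I. Ergodic case.} For $\theta_1<0$ and $\theta_2<0$,
$$
\sqrt{|\theta_1|T}\,(\delta_1,\delta_2)\Rightarrow
\sqrt2\,|\theta_1|\,\big(\eta_1,\sqrt{|\theta_2|}\,\eta_2\big).
$$

{\sc II. Distinct real roots.}

{\sc (a)} For $q<0<p$,
$$
\sqrt{|q|T}\,(\delta_1,\delta_2)\Rightarrow\sqrt2\,|q|\,\eta\,(1,-p).
$$

{\sc (b)} For $0<q<p$,
$$
e^{qT}(\delta_1,\delta_2)\Rightarrow
\frac{2q(p+q)}{p-q}\,\frac{\eta}{\xi+c}\,(1,-p).
$$

{\sc (c)} For $q<p=0$, that is, $\theta_1=q$ and $\theta_2=0$,
$$
\big(\sqrt{|q|T}\,\delta_1,\,T\delta_2\big)\Rightarrow
|q|\,\big(\sqrt2\,\eta,\,\mfd\big).
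$$

{\sc (d)} For $0=q<p$, that is, $\theta_1=p$ and $\theta_2=0$,
$$
T(\delta_1,\delta_2)\Rightarrow\mfd\,(1,-p).
$$

{\sc III. A double root.}

{\sc (a)} For $p=q>0$,
$$
\frac{e^{qT}}{qT}\,(\delta_1,\delta_2)\Rightarrow
4q\,\frac{\eta}{\xi+c}\,(1,-q).
$$

{\sc (b)} For $p=q=0$, jointly,
\begin{align*}
T\delta_1&\Rightarrow
\frac{2\mfz_3\big(w^2(1)-1\big)-2\mfz_1^2\big(w(1)\mfz_1-\mfz_2\big)}
{4\mfz_2\mfz_3-\mfz_1^4},\\
T^2\delta_2&\Rightarrow
\frac{4\mfz_2\big(w(1)\mfz_1-\mfz_2\big)-\mfz_1^2\big(w^2(1)-1\big)}
{4\mfz_2\mfz_3-\mfz_1^4}.
\end{align*}

{\sc IV. Complex roots.}

{\sc (a)} For $p=i\nu$ with $\nu>0$,
$$
T(\delta_1,\delta_2)\Rightarrow
\frac{\Big(w_1^2(1)+w_2^2(1)-2,\ \ 2\nu\int_0^1(w_1\,dw_2-w_2\,dw_1)\Big)}
{\int_0^1(w_1^2+w_2^2)\,ds}.
$$

{\sc (b)} For $p=\lambda+i\nu$ with $\lambda,\nu>0$, and for $j=1,2$, the family
$\{e^{\lambda T}\delta_j,\ T\ge1\}$ is relatively compact in law. Each of its
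limit points as $T\to\infty$ is the law of
$$
\frac{\xi_c\eta_c+\xi_s\eta_s}{\xi_c^2+\xi_s^2},
$$
with independent bivariate normal vectors $(\xi_c,\xi_s)$ and $(\eta_c,\eta_s)$.
The second vector is centered, and
$\bE(\xi_c+i\xi_s)=\big(\dX(0)-qX(0)\big)/\sigma$.
\end{theorem}

Two formulas differ from those in the June 2012 text of \cite{LL}, which are
incorrect as printed. (No claim is made here about later versions of that
paper.)

In III(a), the printed constant is $4\sqrt2\,q$ instead of $4q$. In the
computation in \cite{LL} the leading terms of a numerator cancel, and
lower-order terms of $\int_0^TX^2dt$ and $\int_0^TX(\dX-qX)dt$ that then matter
are left out. The effect is to replace the kernel $(s-\frac1{2q})e^{-qs}$ by
$se^{-qs}$, whose norm in $L^2(0,\infty)$ is $\sqrt2$ times larger. Formula
\eqref{realroots} below shows that the constant $4q$ is the one that agrees
with II(b).

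In IV(a), the first limit is printed with the opposite sign. This changes the
law, because the limit is positive with probability $e^{-1}$. The sign above
agrees with the limit of $T^{-1}\int_0^T\dX\,dW$ displayed in the proof in
\cite{LL}.

Also, the compactness in IV(b) is a statement about large $T$, so the index set
is taken to be $T\ge1$. All other assertions of \cite[Theorem 3.2]{LL} about the
estimators follow from Theorem \ref{main} by taking marginals.

\section{Preparation for the proof}
\label{S4}

Dividing $X$ by $\sigma$ does not change the MLE, so from now on $\sigma=1$.
We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the
following form.

\begin{proposition}
\label{clt}
Let $h$ be a continuous adapted process in $\bR^d$ such that
$T^{-1}\int_0^Thh^\top dt$ converges in probability to a non-random matrix
$\Sigma$. Then the processes $T^{-1/2}\int_0^{Ts}h\,dW$, $0\le s\le1$, converge
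in law in $C([0,1];\bR^d)$ to a Brownian motion with covariance $s\Sigma$.
\end{proposition}

The cited theorem applies because these processes are continuous local
martingales whose brackets tend to $s\Sigma$ in probability.

Next comes the first-order equation. For real $r$ the facts are classical
\cite{Feigin}, but the proof is short enough to include. Let $r$ be real or
purely imaginary, and let
\begin{equation}
\label{car1}
dY_r=rY_r\,dt+dW,
\end{equation}
where $Y_r(0)$ is deterministic, and real if $r$ is real. Define
$$
a_r=\begin{cases}\sqrt T,&r<0,\\ T,&\Re r=0,\\ e^{rT},&r>0,\end{cases}
\qquad
I_r=\frac1{a_r^2}\int_0^T|Y_r|^2dt,\qquad
S_r=\frac1{a_r}\int_0^T\overline{Y_r}\,dW.
$$
The solution of \eqref{car1} is $Y_r(t)=e^{rt}M(t)$, where
$M(t)=Y_r(0)+\int_0^te^{-rs}dW(s)$. Hence, for $0\le t\le T$ and $T\ge1$,
\begin{equation}
\label{mom}
\bE|Y_r(t)|^2\le
\begin{cases}Ka_r^2/T,&\Re r\le0,\\ Ke^{2rt},&r>0.\end{cases}
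\end{equation}

\begin{proposition}
\label{one}
The variables $I_r$, $1/I_r$, and $S_r$ are $O_P(1)$. Moreover,
$$
\frac{S_r}{I_r}\Rightarrow\sqrt{2|r|}\,\eta\ \ \text{if } r<0,\qquad
\frac{S_r}{I_r}\Rightarrow
\frac{\int_0^1\overline B\,dB}{\int_0^1|B|^2ds}\ \ \text{if } \Re r=0,
$$
where $B=w$ for $r=0$ and $B=(w_1-iw_2)/\sqrt2$ for $r\ne0$. The limits for
$r<0$ and for $r=0$ hold jointly.
\end{proposition}

\begin{proof}
By \eqref{mom}, $\bE|S_r|^2=\bE I_r\le K$. In each case below $I_r$ has an
almost surely positive limit, which gives $1/I_r=O_P(1)$.

If $r>0$, then $M(t)$ converges almost surely to a non-degenerate normal
variable $M(\infty)$, and so $I_r\to M^2(\infty)/(2r)$.

If $r<0$, then It\^o's formula, \eqref{car1}, and \eqref{mom} give
\begin{align*}
2r\int_0^TY_r^2dt&=Y_r^2\Big|_0^T-2\int_0^TY_r\,dW-T=-T+O_P(\sqrt T),\\
r\int_0^TY_r\,dt&=Y_r\Big|_0^T-W(T)=O_P(\sqrt T).
\end{align*}
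Thus $I_r\to1/(2|r|)$ in probability, and Proposition \ref{clt} applies to
$h=(1,Y_r)^\top$ with $\Sigma=\diag\big(1,1/(2|r|)\big)$. Writing
$w_T(s)=T^{-1/2}W(Ts)$, we get
\begin{equation}
\label{joint}
(w_T,\,S_r/I_r)\Rightarrow\big(w,\sqrt{2|r|}\,\eta\big).
\end{equation}

If $\Re r=0$, put $B_T(s)=T^{-1/2}M(Ts)$. Then
$$
I_r=\int_0^1|B_T|^2ds,\qquad S_r=\int_0^1\overline{B_T}\,dB_T.
$$
For $r=0$ we have $B_T=w_T+Y_0(0)/\sqrt T$ and
$2S_0=B_T^2(1)-B_T^2(0)-1$. So the limit follows by continuous mapping, jointly
with \eqref{joint}. For $r=\pm i\nu$, Proposition \ref{clt} with
$h=(\cos\nu t,\sin\nu t)^\top$ gives $B_T\Rightarrow B$. By the It\^o isometry,
the left Riemann sum with $n$ equal steps approximates
$\int_0^1\overline{B_T}\,dB_T$ with mean square error exactly $1/(2n)$, for
every $T$, and the same holds for $B$. This sum and $I_r$ are continuous
functions of the path. Letting $T\to\infty$ and then $n\to\infty$ gives
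$(I_r,S_r)\Rightarrow\big(\int_0^1|B|^2ds,\int_0^1\overline B\,dB\big)$.
\end{proof}

We return to \eqref{car2}. The processes
$$
Y_p=\dX-qX,\qquad Y_q=\dX-pX
$$
satisfy \eqref{car1} with $r=p$ and $r=q$. For $p\ne q$, define
$\alpha_p,\alpha_q$ by
\begin{equation}
\label{alpha}
\delta_1=\alpha_p+\alpha_q,\qquad \delta_2=-q\alpha_p-p\alpha_q,
\end{equation}
so that $\delta_1\dX+\delta_2X=\alpha_pY_p+\alpha_qY_q$.

\begin{proposition}[Separated roots]
\label{sep}
If $p\ne q$ and $\Re q\le0\le\Re p$, then
$$
a_r\alpha_r=S_r/I_r+o_P(1),\qquad r=p,q.
$$
\end{proposition}

\begin{proof}
By \eqref{normal},
$\int_0^T(\alpha_pY_p+\alpha_qY_q)Z\,dt=\int_0^TZ\,dW$ for every linear
combination $Z$ of $X$ and $\dX$. Taking $Z=\overline{Y_p}$ and
$Z=\overline{Y_q}$, we find
$$
\begin{pmatrix}I_p&\overline\rho\\ \rho&I_q\end{pmatrix}
\begin{pmatrix}a_p\alpha_p\\ a_q\alpha_q\end{pmatrix}
=\begin{pmatrix}S_p\\ S_q\end{pmatrix},\qquad
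\rho=\frac1{a_pa_q}\int_0^TY_p\overline{Y_q}\,dt.
$$
In view of Proposition \ref{one}, it is enough to show that $\rho=o_P(1)$.

If $p>0$, then the Cauchy--Schwarz inequality and \eqref{mom} give
$$
\bE|\rho|\le\frac{K}{e^{pT}\sqrt T}\int_0^Te^{pt}dt\to0.
$$
If $\Re p=0$, then $p+\overline q\ne0$ and $a_pa_q\ge T^{3/2}$, while It\^o's
formula and \eqref{mom} give
$$
(p+\overline q)\int_0^TY_p\overline{Y_q}\,dt
=Y_p\overline{Y_q}\Big|_0^T-\int_0^T(Y_p+\overline{Y_q})\,dW-T=O_P(T).
\qedhere
$$
\end{proof}

Now let the roots lie in one open half-plane: $\theta_2<0$, $\theta_1\ne0$.
The linear map $P\mapsto\Theta P+P\Theta^\top$ is then invertible, because its
eigenvalues $2p$, $p+q$, $2q$ are non-zero. Direct multiplication shows that
\begin{equation}
\label{lyap}
\Theta\Gamma+\Gamma\Theta^\top=\mathrm{sgn}(\theta_1)\,\bld v\bld v^\top
\quad\text{for}\quad
\Gamma=\frac1{2|\theta_1|}\,\diag\big(|\theta_2|^{-1},1\big).
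\end{equation}
Let $\bld g=(g_2,g_1)^\top$ be a centered normal vector with covariance
$\Gamma^{-1}$, independent of $W$. For $\theta_1>0$, define the random matrices
$$
C(t)=\dX(0)I+X(0)(\Theta-\theta_1I)+\int_0^te^{-\Theta s}dW(s),\qquad
C=C(\infty),
$$
where $I$ is the identity matrix. The martingale $C(t)$ converges to $C$ in
$L^2$, and it commutes with $\Theta$. In a basis in which $\Theta$ is
triangular, so is $C$, with diagonal entries
\begin{equation}
\label{zeta}
\zeta_r=\dX(0)+(r-\theta_1)X(0)+\int_0^\infty e^{-rs}dW(s),\qquad r=p,q.
\end{equation}
Their real parts are non-degenerate normal variables, so $C$ is almost surely
invertible.

\begin{proposition}[Roots in one half-plane]
\label{half}
Let $\theta_2<0$.

{\sc (a)} If $\theta_1<0$, then $\sqrt T\,\bld\delta\Rightarrow\bld g$.

{\sc (b)} If $\theta_1>0$, then
$e^{\Theta^\top T}\bld\delta\Rightarrow(C^\top)^{-1}\bld g$.
\end{proposition}

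\begin{proof}
(a) Since $e^{\Theta t}$ decays exponentially, $\bE|\bld X(t)|^2$ is bounded.
Therefore $\bld S=\int_0^T\bld X\,dW$ is $O_P(\sqrt T)$, and It\^o's formula
gives
$$
\Theta\Psi_T+\Psi_T\Theta^\top
=\bld X\bld X^\top\Big|_0^T-\bld S\bld v^\top-\bld v\bld S^\top
-T\bld v\bld v^\top=-T\bld v\bld v^\top+O_P(\sqrt T).
$$
By \eqref{lyap}, $\Psi_T/T\to\Gamma$ in probability. By Proposition \ref{clt},
$\bld S/\sqrt T\Rightarrow\Gamma\bld g$. Now apply \eqref{normal}.

(b) Put $\bld k(s)=e^{-\Theta s}\bld v$; this function decays exponentially.
Integrating the derivative of $\bld k\bld k^\top$ shows that
$\int_0^\infty\bld k\bld k^\top ds$ solves the equation in \eqref{lyap}, so it
equals $\Gamma$. Since $C(0)\bld v=\bld X(0)$, the solution of \eqref{system} is
$\bld X(t)=e^{\Theta t}C(t)\bld v$. Because $C(t)$ commutes with $\Theta$,
$$
e^{-\Theta T}\bld X(t)=C(t)\,\bld k(T-t).
$$
Compare this with the adapted process
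$\bld h_T(t)=C(T/2)\,\bld k(T-t)\,1_{\{t>T/2\}}$. With $\|\cdot\|$ the Frobenius
norm, the martingale property of $C(t)$ gives
\begin{multline*}
\bE\int_0^T\big|e^{-\Theta T}\bld X-\bld h_T\big|^2dt\\
\le\bE\|C\|^2\int_{T/2}^\infty|\bld k|^2ds
+\bE\|C-C(T/2)\|^2\int_0^\infty|\bld k|^2ds\to0.
\end{multline*}
By the Cauchy--Schwarz inequality and the It\^o isometry, we may therefore
replace $e^{-\Theta T}\bld X$ by $\bld h_T$ on both sides of the normal
equations:
\begin{align*}
e^{-\Theta T}\Psi_Te^{-\Theta^\top T}
&=C(T/2)\,\Gamma\,C(T/2)^\top+o_P(1),\\
e^{-\Theta T}\int_0^T\bld X\,dW
&=C(T/2)\int_{T/2}^T\bld k(T-t)\,dW(t)+o_P(1).
\end{align*}
The last integral is independent of $C(T/2)$, and it is centered normal with
covariance tending to $\Gamma$. Hence the two left-hand sides converge jointly
in law to $C\Gamma C^\top$ and $C\Gamma\bld g$. By \eqref{normal},
$$
e^{\Theta^\top T}\bld\delta\Rightarrow
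(C\Gamma C^\top)^{-1}C\Gamma\bld g=(C^\top)^{-1}\bld g.\qedhere
$$
\end{proof}

The vector $\bld b_r=(1,r)^\top$, $r=p,q$, satisfies
$\Theta\bld b_r=r\bld b_r$, and hence $C\bld b_r=\zeta_r\bld b_r$. Multiplying
the limit in (b) by $\bld b_r^\top$ gives
\begin{equation}
\label{roots}
e^{rT}(\delta_2+r\delta_1)\Rightarrow\frac{g_2+rg_1}{\zeta_r},\qquad r=p,q.
\end{equation}

\section{Proof of Theorem \ref{main}}
\label{S5}

{\sc I. Ergodic case.} This is Proposition \ref{half}(a), since $g_1$ and $g_2$
are independent with variances $2|\theta_1|$ and $2|\theta_1\theta_2|$.

\medskip
{\sc II(a), II(c), II(d). Separated real roots.} Apply Propositions \ref{one}
and \ref{sep}, and substitute in \eqref{alpha}. If $p>0$, then
$\alpha_p=O_P(e^{-pT})$, so
$$
(\delta_1,\delta_2)=\alpha_q\,(1,-p)+O_P(e^{-pT}).
$$
Here $\sqrt T\alpha_q\Rightarrow\sqrt{2|q|}\,\eta$ for $q<0$, and
$T\alpha_q\Rightarrow\mfd$ for $q=0$. This proves II(a) and II(d). If $q<p=0$,
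then $\delta_1=\alpha_q+O_P(1/T)$, $\delta_2=|q|\alpha_p$, and
$(\sqrt T\alpha_q,T\alpha_p)\Rightarrow(\sqrt{2|q|}\,\eta,\mfd)$. This proves
II(c).

\medskip
{\sc II(b), III(a). Positive roots, distinct or equal.} Let $p\ge q>0$. From
$\Theta\bld v=p\bld v+\bld b_q$ we get, as one checks by differentiating in $T$,
$$
e^{-\Theta T}\bld v=e^{-pT}\bld v-\phi(T)\,\bld b_q,\qquad
\phi(T)=\int_0^Te^{-q(T-s)-ps}ds\ge Te^{-pT}.
$$
Since $\delta_1=(e^{-\Theta T}\bld v)^\top e^{\Theta^\top T}\bld\delta$,
Proposition \ref{half}(b) and \eqref{roots} imply
$$
\delta_1=-\phi(T)\,e^{qT}(\delta_2+q\delta_1)+O_P(e^{-pT}),\qquad
\delta_2=-p\delta_1+O_P(e^{-pT}).
$$
The variance of $g_2+qg_1$ is $2(p+q)(pq+q^2)=2q(p+q)^2$. By \eqref{zeta},
$\zeta_q$ has the law of $(\xi+c)/\sqrt{2q}$. Thus \eqref{roots} with $r=q$
gives
\begin{equation}
\label{realroots}
\frac{(\delta_1,\delta_2)}{\phi(T)}\Rightarrow
2q(p+q)\,\frac{\eta}{\xi+c}\,(1,-p).
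\end{equation}
For $p>q$ we have $e^{qT}\phi(T)\to1/(p-q)$, which gives II(b). For $p=q$ we
have $\phi(T)=Te^{-qT}$, which gives III(a).

\medskip
{\sc III(b). Double zero root.} Here $\dX(t)=\dX(0)+W(t)$. Up to a deterministic
error that tends to zero uniformly in $s\in[0,1]$, the vector
$\big(T^{-3/2}X(Ts),\,T^{-1/2}\dX(Ts)\big)$ equals
$\big(\int_0^sw_T\,du,\,w_T(s)\big)$, and $w_T(s)=T^{-1/2}W(Ts)$ is a standard
Brownian motion. So, with $D=\diag(T^2,T)$, jointly,
$$
D^{-1}\Psi_TD^{-1}\Rightarrow
\begin{pmatrix}\mfz_3&\mfz_1^2/2\\ \mfz_1^2/2&\mfz_2\end{pmatrix},\qquad
D^{-1}\int_0^T\bld X\,dW\Rightarrow
\begin{pmatrix}w(1)\mfz_1-\mfz_2\\ (w^2(1)-1)/2\end{pmatrix}.
$$
The limit matrix has the law of $\Psi_1$ for zero initial values, so it is
invertible. Solving \eqref{normal} for $D\bld\delta$ gives III(b).

\medskip
{\sc IV(a). Imaginary roots.} Now $q=\overline p$ and
$\alpha_q=\overline{\alpha_p}$, so \eqref{alpha} reads
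$\delta_1=2\Re\alpha_p$, $\delta_2=-2\nu\,\Im\alpha_p$. By Propositions
\ref{one} and \ref{sep},
$$
T\alpha_p\Rightarrow\frac{\int_0^1\overline B\,dB}{\int_0^1|B|^2ds}
=\frac{\frac12\big(w_1^2(1)+w_2^2(1)-2\big)-i\int_0^1(w_1\,dw_2-w_2\,dw_1)}
{\int_0^1(w_1^2+w_2^2)\,ds},
$$
and IV(a) follows.

\medskip
{\sc IV(b). Complex roots with positive real part.} With $\kappa_1=-i/\nu$ and
$\kappa_2=1+i\lambda/\nu$, we have
$\delta_j=\Re\big(\kappa_j(\delta_2+p\delta_1)\big)$. If $T\to\infty$ along a
sequence on which $e^{-i\nu T}\to\omega$, then \eqref{roots} gives
\begin{equation}
\label{phase}
e^{\lambda T}\delta_j\Rightarrow
\Re\,\frac{\kappa_j\,\omega\,(g_2+pg_1)}{\zeta_p},\qquad j=1,2.
\end{equation}
This has the required form, with $\xi_c+i\xi_s=\zeta_p$ and
$\eta_c+i\eta_s=\kappa_j\omega(g_2+pg_1)$. Every unbounded sequence in
$[1,\infty)$ has a subsequence of this kind. Every bounded one has a convergent
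subsequence, along which $\bld\delta$ converges almost surely, being continuous
in $T$. This proves relative compactness, and Theorem \ref{main} is
established. \qed

\section{Summary and discussion}
\label{S6}

When the roots are separated, each of them is estimated as in a first-order
model, and the only additional step is to bound one cross term. When the roots
share a half-plane, the same normal vector $\bld g$ governs the ergodic and the
explosive cases. The commuting matrix $C$ removes the cancellations that arise
in Cramer's rule, and so a positive double root needs no separate argument.

The proof also accounts for two features observed in \cite{LL}. For real roots
with $p>0$, the combination $\delta_2+p\delta_1$ is $O_P(e^{-pT})$, which is of
smaller order than either error. This is why the limit lies on the line spanned
by $(1,-p)$ and why the rate is set by $q$. For unstable oscillations,
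\eqref{phase} identifies all the limit points: they are parametrized by the
phase $\nu T$ modulo $2\pi$.

The further results of \cite{LL}, on random normalizations and on the local
structure of the likelihood ratio, are not treated here.

\begin{thebibliography}{99}

\bibitem{And}
T.~W. Anderson, \emph{On asymptotic distributions of estimates of parameters of
stochastic difference equations}, Ann. Math. Statist. \textbf{30} (1959),
676--687.

\bibitem{Arato}
M.~Arat\'o, \emph{Linear stochastic systems with constant coefficients: a
statistical approach}, Lecture Notes in Control and Information Sciences,
vol.~45, Springer, 1982.

\bibitem{BL}
G.~K. Basak and P.~Lee, \emph{Asymptotic properties of an estimator of the
drift coefficients of multidimensional Ornstein--Uhlenbeck processes that are
not necessarily stable}, Electron. J. Stat. \textbf{2} (2008), 1309--1344.

\bibitem{CW}
N.~H. Chan and C.~Z. Wei, \emph{Limiting distributions of least squares
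estimates of unstable autoregressive processes}, Ann. Statist. \textbf{16}
(1988), 367--401.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and
convergence}, Wiley, 1986.

\bibitem{Feigin}
P.~D. Feigin, \emph{Maximum likelihood estimation for continuous-time
stochastic processes}, Advances in Appl. Probability \textbf{8} (1976),
712--736.

\bibitem{Jeg}
P.~Jeganathan, \emph{On the strong approximation of the distributions of
estimators in linear stochastic models, I and II: stationary and explosive AR
models}, Ann. Statist. \textbf{16} (1988), 1283--1314.

\bibitem{LL11}
N.~Lin and S.~V. Lototsky, \emph{Undamped harmonic oscillator driven by
additive Gaussian white noise: a statistical analysis}, Commun. Stoch. Anal.
\textbf{5} (2011), 233--250.

\bibitem{LL}
N.~Lin and S.~V. Lototsky, \emph{Second-order continuous-time non-stationary
Gaussian autoregression}, arXiv:1206.1379, June 2012.

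\bibitem{Mon}
M.~J. Monsour, \emph{Decomposition of an autoregressive process into first
order processes}, J. Multivariate Anal. \textbf{147} (2016), 295--314.

\bibitem{MM}
M.~J. Monsour and P.~W. Mikulski, \emph{On limiting distributions in explosive
autoregressive processes}, Statist. Probab. Lett. \textbf{37} (1998), 141--147.

\bibitem{Rao}
M.~M. Rao, \emph{Consistency and limit distributions of estimators of
parameters in explosive stochastic difference equations}, Ann. Math. Statist.
\textbf{32} (1961), 195--218.

\end{thebibliography}

\end{document}
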